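\documentclass[a4paper,11pt]{amsart}
\usepackage[utf8]{inputenc}
\usepackage[margin=3cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}

\newcommand\eps{\varepsilon}
\newcommand\F{\mathbb{F}}
\newcommand\Z{\mathbb{Z}}
\DeclareMathOperator*{\E}{\mathbb{E}}
\DeclareMathOperator{\ord}{ord}

\begin{document}

\title[Hilbert cubes without primitive roots]{A short proof of the upper bound for Hilbert cubes without primitive roots}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Alsetri and Shao proved that a Hilbert cube in $\F_p$ with no primitive root has dimension $O_{\eps}(p^{1/8+\eps})$ for every $\eps>0$. We give a short proof of their theorem that needs neither the Szemer\'edi--Vu structure theorem nor any estimate for character sums over generalized arithmetic progressions. Its only input that is not elementary is Weil's bound.
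\end{abstract}

\maketitle

\section{Introduction}

A subset of $\F_p$ with enough additive structure should not be able to avoid a large multiplicatively defined set, such as the set of primitive roots. This note concerns the case where the additive structure is that of a Hilbert cube.

\begin{definition}[Hilbert cubes]
Let $p$ be prime, let $a_0\in\F_p$, and let $a_1,\dots,a_d\in\F_p$ be distinct. The \emph{Hilbert cube} of \emph{dimension} $d$ with base point $a_0$ and \emph{generators} $a_1,\dots,a_d$ is the set
$$ H=a_0+\{0,a_1\}+\cdots+\{0,a_d\}. $$
\end{definition}

Write $F(p)$ for the maximal dimension of a Hilbert cube in $\F_p$ that is free of primitive roots. We give a new proof of the main theorem of Alsetri and Shao~\cite{AS21}.

\begin{theorem}\label{thm:main}
The bound $F(p)\ll_{\eps}p^{1/8+\eps}$ holds for every $\eps>0$.
\end{theorem}

Hegyv\'ari and S\'ark\"ozy~\cite{HS99} had obtained the exponent $1/4$ for cubes without quadratic non-residues. Dietmann, Elsholtz and Shparlinski then bounded $F(p)$ by $p^{1/5+o(1)}$ in~\cite{DES13} and by $p^{3/19+o(1)}$ in~\cite{DES17}. They also observed that an exponent below $1/8$ would improve the bound of Burgess~\cite{Bur62} for the least primitive root, since the generators $1,\dots,d$ produce an interval of length about $d^2/2$.

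The proof in~\cite{AS21} finds a large proper generalized arithmetic progression in the cube by a deep theorem of Szemer\'edi and Vu~\cite[Theorem 10.5]{SV06}. It then applies a character sum estimate of Burgess~\cite{Bur62}, Shao~\cite{Sha15} or Chang~\cite{Cha08}, according as the rank is $1$, $2$ or larger. A sharper estimate is now available in rank $2$~\cite{AS25}, but it does not remove the need for the structure theorem.

We use none of these results. Rather than look for a progression inside the cube, we look for a subset $S$ that is \emph{almost invariant} under translation by each term of a progression $y,2y,\dots,My$. A greedy choice and the pigeonhole principle produce one with $M|S|$ nearly as large as $d^4$ (Proposition~\ref{prop:cube}). Burgess's method gives cancellation in character sums over any such set once $M|S|$ passes $p^{1/2}$ (Proposition~\ref{prop:char}). Only the product $M|S|$ matters, so the notion of rank never arises. Apart from Parseval's identity and the divisor bound, we quote only the Cauchy--Davenport theorem and Weil's bound.

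Most of the ingredients have a history. Measuring $|(S+x)\setminus S|$ while building subset sums greedily, in combination with the Cauchy--Davenport theorem, goes back to Erd\H{o}s and Heilbronn~\cite{EH64} and Olson~\cite{Ols68}. Lemma~\ref{lem:energy} is a variant of~\cite[Proposition 1.3]{Sha15}, and its proof follows Shao's idea of combining Fourier analysis with the divisor bound. Proposition~\ref{prop:char} is accordingly a version, for almost invariant sets, of the estimates of Heath-Brown~\cite{HB13} and Shao~\cite{Sha15} for unions of intervals. Shao's estimate was first applied to Hilbert cubes in~\cite{DES17}. What we add is Proposition~\ref{prop:cube}, in particular its pigeonhole step, and the observation that it can replace the structure theory.

\subsection*{Notation}

Both $X\ll Y$ and $X=O(Y)$ mean that $|X|\le CY$, where the constant $C$ depends only on the parameters shown as subscripts. The symbol $\E$ denotes a uniform average, and $e_p(x)=e^{2\pi ix/p}$. All multiplicative characters of $\F_p$, including the trivial one, vanish at $0$. The divisor function is $\tau$, and the divisor bound is the estimate $\tau(n)\ll_\delta n^\delta$ for $\delta>0$.

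\section{Preliminaries}

\subsection{Almost periods and sumsets}

For a non-empty set $S\subset\F_p$ and $x\in\F_p$, put
$$ \rho(x)=\rho_S(x):=\frac{|(S+x)\setminus S|}{|S|}=1-\frac{|(S+x)\cap S|}{|S|}. $$
We think of $x$ as an almost period of $S$ when $\rho(x)$ is small. We have
\begin{equation}\label{eq:subadd}
\rho(0)=0,\qquad \rho(-x)=\rho(x),\qquad \rho(x+y)\le\rho(x)+\rho(y),
\end{equation}
the last because an element of $(S+x+y)\setminus S$ lies in $(S+x+y)\setminus(S+y)$ or in $(S+y)\setminus S$. The non-negative numbers $1-\rho(x)$ sum to $|S|$, so
\begin{equation}\label{eq:few}
\#\{x\in\F_p:\rho(x)\le 1/2\}\le 2|S|.
\end{equation}

For $B\subset\F_p$ and an integer $j\ge1$, let $jB$ be the set of sums of $j$ elements of $B$, with repetitions allowed. The Cauchy--Davenport theorem~\cite[Theorem 5.4]{TV06} states that $|X+Y|\ge\min(p,|X|+|Y|-1)$ for non-empty $X,Y\subset\F_p$. By induction, for non-empty $B$,
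\begin{equation}\label{eq:CD}
|jB|\ge\min\bigl(p,\,j(|B|-1)+1\bigr).
\end{equation}

\subsection{Character sum estimates}

Weil's bound~\cite[Theorem 5.41]{LN97} states that if $\chi$ has order $q>1$, and a monic polynomial $P\in\F_p[t]$ has $m$ distinct roots in $\overline{\F}_p$ and is not a $q$-th power, then $|\sum_{t\in\F_p}\chi(P(t))|\le(m-1)p^{1/2}$. We need the following classical consequence.

\begin{lemma}\label{lem:weil}
Let $\chi$ be a non-trivial character, let $r\ge1$ and $1\le V\le p$ be integers, and put $W(t)=\E_{0\le v<V}\chi(t+v)$. Then
$$ \sum_{t\in\F_p}|W(t)|^{2r}\ll_r pV^{-r}+p^{1/2}. $$
\end{lemma}

\begin{proof}
Let $q$ be the order of $\chi$. The left side is the average over $0\le v_1,\dots,v_{2r}<V$ of $\sum_t\chi(P(t))$, where $P(t)=\prod_{i=1}^r(t+v_i)(t+v_{r+i})^{q-1}$. If some value occurs exactly once among the $v_i$, then $P$ is not a $q$-th power and the sum is $O_r(p^{1/2})$. The remaining tuples take at most $r$ distinct values, so there are $O_r(V^r)$ of them, and for these we bound the sum by $p$.
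\end{proof}

\subsection{Distribution of ratios}

\begin{lemma}\label{lem:energy}
Let $S\subset\F_p$ be non-empty and let $1\le U<p$ be an integer. Choose $x\in S$ and $m,u\in\{1,\dots,U\}$ uniformly and independently, and let $\nu(t)$ be the probability that $(x+m)/u=t$ in $\F_p$. Then for every $\delta>0$,
$$ \sum_{t\in\F_p}\nu(t)^2\ll_\delta\frac1p+\frac{p^\delta}{U|S|}. $$
\end{lemma}

\begin{proof}
Put $f(\xi)=\E_x e_p(\xi x)$ and $g(\xi)=\E_m e_p(\xi m)$. Then
$$ \widehat\nu(k):=\sum_t\nu(t)e_p(kt)=\E_u f(k/u)g(k/u). $$
Fix $k\neq0$. For each $u$, represent $k/u$ by an integer $\xi_u$ with $0<|\xi_u|\le p/2$, and let $n_u=u\xi_u\in\Z$. Summing a geometric series gives
$$ |g(k/u)|\le\min\Bigl(1,\frac{p}{U|\xi_u|}\Bigr)\le\min\Bigl(1,\frac{p}{|n_u|}\Bigr). $$
We have $n_u\equiv k\pmod p$ and $0<|n_u|\le p^2$. Since $u$ divides $n_u$, the divisor bound shows that any given integer equals $n_u$ for only $O_\delta(p^\delta)$ values of $u$. Hence
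$$ \sum_{u=1}^U|g(k/u)|^2\ll_\delta p^\delta\sum_{n\equiv k\ (\mathrm{mod}\ p)}\min\Bigl(1,\frac{p^2}{n^2}\Bigr)\ll p^\delta, $$
and the Cauchy--Schwarz inequality yields $|\widehat\nu(k)|^2\ll_\delta p^\delta U^{-1}\E_u|f(k/u)|^2$.

Now sum over $k\ne0$. By Parseval's identity, $\sum_k|f(k/u)|^2=p/|S|$ for each $u$, and $\sum_t\nu(t)^2=p^{-1}\sum_k|\widehat\nu(k)|^2$. As $\widehat\nu(0)=1$, the lemma follows.
\end{proof}

\section{Proof of Theorem~\ref{thm:main}}

We first find an almost invariant set in the cube, and then show that characters cancel on it.

\begin{proposition}[Hilbert cubes contain almost invariant sets]\label{prop:cube}
Let $\ell$ be a positive integer with $\ell^2<p$, and let $0<\eta\le1$. Let $H\subset\F_p$ be a Hilbert cube of dimension $d\ge12\ell\eta^{-1}\log p$. Then there are a non-empty set $S\subset H$, an element $y\in\F_p^\times$ and a real number $M\in[\ell,\ell^2]$ such that $M|S|\ge\ell^4/4$ and
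$$ \rho_S(ny)\le\eta\quad\text{for all integers }1\le n\le M. $$
\end{proposition}

\begin{proof}
Put $\theta=\eta/(4\ell)$. Start with $S=\{a_0\}$. As long as some unused generator $a$ has $\rho_S(a)>\theta$, use it to replace $S$ by $S\cup(S+a)$. No generator is used twice, so $S$ stays inside $H$. Each step multiplies $|S|$ by more than $1+\theta\ge e^{\theta/2}$, so the process stops after at most $2\theta^{-1}\log p=8\ell\eta^{-1}\log p$ steps. At least $4\ell\log p\ge\ell+1$ generators remain unused. Let $B$ consist of $\ell+1$ of them. For the final set $S$ we then have $\rho(b)\le\theta$ for all $b\in B$.

By~\eqref{eq:subadd} and~\eqref{eq:CD}, for every integer $1\le j\le\ell$,
\begin{equation}\label{eq:jB}
|jB|>j\ell\qquad\text{and}\qquad\rho(c)\le j\theta\quad\text{for all }c\in jB.
\end{equation}
Since $\ell\theta\le1/4$, the case $j=\ell$ together with~\eqref{eq:few} gives $2|S|>\ell^2$. We now fix
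$$ j=\lceil 2|S|/\ell^2\rceil\le4|S|/\ell^2,\qquad M=\max(\ell,\ell^2/j), $$
so that $\ell\le M\le\ell^2$ and $M|S|\ge\ell^4/4$. If $j\ge\ell$, then $M=\ell$, and any non-zero $y\in B$ has $\rho(ny)\le\ell\theta\le\eta$ for $1\le n\le M$.

Suppose that $j<\ell$, so that $M=\ell^2/j$. Consider the translates $\ell b+jB$ of the sumset $jB$, one for each $b\in B$. By~\eqref{eq:jB}, their sizes add up to more than $j\ell^2\ge2|S|$, while all their elements satisfy $\rho\le(\ell+j)\theta\le1/2$. By~\eqref{eq:few}, two of them meet:
$$ \ell b+c=\ell b'+c'\qquad\text{with } b,b'\in B,\quad b\ne b',\quad c,c'\in jB. $$
Take $y=b-b'$. Then $\rho(y)\le2\theta$, and also $\rho(\ell y)=\rho(c'-c)\le2j\theta$. Every integer $1\le n\le M$ can be written as $n=q\ell+s$ with integers $0\le q\le\ell/j$ and $0\le s<\ell$. Therefore
\[ \rho(ny)\le q\rho(\ell y)+s\rho(y)\le4\ell\theta=\eta. \qedhere \]
\end{proof}

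\begin{proposition}[Characters cancel on almost invariant sets]\label{prop:char}
For each $0<\eps<1$ there is $c=c(\eps)>0$ with the following property. Let $S\subset\F_p$, $y\in\F_p^\times$ and $p^\eps\le M<p$. Suppose that $M|S|\ge p^{1/2+\eps}$ and that $\rho_S(ny)\le\eta$ for all integers $1\le n\le M$. Then every non-trivial character $\chi$ satisfies
$$ \Bigl|\E_{x\in S}\chi(x)\Bigr|\le2\eta+O_\eps(p^{-c}). $$
\end{proposition}

\begin{proof}
Replacing $S$ by $y^{-1}S$, we may take $y=1$. Put
$$ V=\lfloor p^{\eps/3}\rfloor,\qquad U=\lfloor M/V\rfloor,\qquad r=\lceil2/\eps\rceil. $$
Then $1\le U<p$, $U|S|\gg p^{1/2+2\eps/3}$ and $V^r\gg_\eps p^{1/2}$. Let $W$ and $\nu$ be as in Lemmas~\ref{lem:weil} and~\ref{lem:energy}. With $\delta=\eps/3$, those lemmas give
\begin{equation}\label{eq:two}
\sum_t|W(t)|^{2r}\ll_\eps p^{1/2},\qquad\sum_t\nu(t)^2\ll_\eps p^{-1/2-\eps/3}.
\end{equation}

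For $1\le m,u\le U$ and $0\le v<V$, the integer $n=m+uv$ lies in $[1,M]$. The symmetric difference of $S$ and $S+n$ thus has at most $2\eta|S|$ elements, so shifting by $n$ changes $\E_{x\in S}\chi(x)$ by at most $2\eta$. We average over $m,u,v$ and use $\chi(x+m+uv)=\chi(u)\chi((x+m)/u+v)$ to get
$$ \Bigl|\E_{x\in S}\chi(x)\Bigr|\le2\eta+\E_{x,m,u}\Bigl|\E_v\chi(x+m+uv)\Bigr|=2\eta+\sum_t\nu(t)|W(t)|. $$
Since $\nu$ is a probability distribution, H\"older's inequality, the Cauchy--Schwarz inequality and~\eqref{eq:two} give
$$ \Bigl(\sum_t\nu(t)|W(t)|\Bigr)^{2r}\le\Bigl(\sum_t\nu(t)|W(t)|^r\Bigr)^2\le\Bigl(\sum_t\nu(t)^2\Bigr)\Bigl(\sum_t|W(t)|^{2r}\Bigr)\ll_\eps p^{-\eps/3}. $$
So we can take $c=\eps/(6r)$.
\end{proof}

It remains to combine the two propositions. Since $F(p)\le p$, it suffices to show that for $0<\eps\le1/8$ and $p$ large in terms of $\eps$, every Hilbert cube $H$ of dimension $d\ge p^{1/8+\eps}$ contains a primitive root. The hypotheses of Proposition~\ref{prop:cube} hold with
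$$ \ell=\lceil p^{1/8+\eps/2}\rceil,\qquad\eta=p^{-\eps/4}. $$
The resulting $S\subset H$, $y$ and $M$ satisfy $p^\eps\le M<p$ and $M|S|\ge p^{1/2+2\eps}/4\ge p^{1/2+\eps}$, and also $|S|\ge\ell^2/4\ge2$. By Proposition~\ref{prop:char}, there is $c'=c'(\eps)>0$ such that
\begin{equation}\label{eq:cancel}
\sum_{x\in S}\chi(x)\ll_\eps p^{-c'}|S|\qquad\text{for all non-trivial }\chi.
\end{equation}

We detect primitive roots by Vinogradov's classical identity
$$ \sum_{q\mid p-1}\frac{\mu(q)}{\varphi(q)}\sum_{\ord\chi=q}\chi(x)=\begin{cases}(p-1)/\varphi(p-1)&\text{if $x$ is a primitive root},\\0&\text{otherwise}.\end{cases} $$
(For $x\ne0$, the left side factors over the primes $q\mid p-1$. The factor at $q$ is $0$ if $x$ is a $q$-th power, and $q/(q-1)$ if not.) Sum this identity over $x\in S$. The term $q=1$ contributes at least $|S|-1\ge|S|/2$. There are $\varphi(q)$ characters of each order $q\mid p-1$, so by~\eqref{eq:cancel} the other terms contribute $O_\eps(\tau(p-1)p^{-c'}|S|)$ in total. By the divisor bound, the sum is positive for large $p$. Hence $S$, and therefore $H$, contains a primitive root. This proves Theorem~\ref{thm:main}. \qed

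\end{document}
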